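# The Lee–Seung multiplicative updates converge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Whether the multiplicative updates of Lee and Seung for nonnegative matrix factorization converge to a stationary point is a long-standing open question. We prove that they do, for every rank and every positive starting point, with no floor on the entries and no nondegeneracy assumption. For the Kullback–Leibler rule, the iterates converge to a KKT point. For the Euclidean rule, they converge to a KKT point once the scaling ambiguity of the factorization is fixed, and without any rescaling unless a whole rank-one term tends to zero. The result extends to all β-divergences with β ≥ 0, to tensors and to ℓ₁ penalties. The same method applies to the Baum–Welch algorithm. The proof rests on a Łojasiewicz inequality, which we state with weights like those of Voronin and Daubechies, smoothed at a scale tied to the progress of the iteration.

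## 1. Introduction

### 1.1 The problem and previous results

Nonnegative matrix factorization approximates a matrix $V\ge0$ by $WH$ with $W,H\ge 0$. For the Euclidean loss, Lee and Seung [15] proposed the entrywise updates
$$H\leftarrow H\odot\frac{W^TV}{W^TWH},\qquad W\leftarrow W\odot\frac{VH^T}{WHH^T},$$
and they gave a similar rule for the Kullback–Leibler (KL) loss. They proved that the loss does not increase. Gonzalez and Zhang [11] and Lin [17] pointed out that this does not establish convergence to a stationary point.

The best previous results I know of are the following.

- **Modified algorithms.** Lin [17] altered the update near zero and proved that limit points are stationary. Gillis and Glineur [10] and Takahashi and Hibi [21] imposed a fixed positive floor on all entries. The floor remains in the recent work of Hien, Leplat and Gillis [12], Hood and Schein [13], and Leplat [16]. The last of these includes whole-sequence convergence in that setting.
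- **Penalized problems.** With a strictly positive ℓ₁ penalty, Zhao and Tan [24] obtain convergence to the *set* of stationary points.
- **The unmodified algorithm.** Badeau, Bertin and Vincent [3] studied local stability. Chi and Kolda [6] analyzed the KL iteration for one factor with the others held fixed.
- **A simultaneous variant.** Finesso and Spreij [9, Theorem 6.1] state convergence for a simultaneous version of the KL rule. As I read it, their Hellinger-distance argument gives square-summable steps, which does not imply the Cauchy property.

The difficulty is at the boundary. Entries typically tend to zero, where the weights of the underlying surrogate blow up and the update has non-stationary fixed points. Denominators may also tend to zero, and sublevel sets are unbounded.

### 1.2 Setting

Fix $d\ge2$, $r\ge1$, $\beta\ge0$ and $\lambda\ge0$. Let $V$ be a nonnegative $I_1\times\dots\times I_d$ array with entries $V_a$, where $a=(a_1,\dots,a_d)$.

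The unknown $x$ consists of vectors $x_{mk}\in\mathbb R_{\ge0}^{I_m}$ for $m\le d$ and $k\le r$. Its scalar coordinates are written $x_i$, with $i=(m,k,j)$. *Block* $m$ is the set of coordinates with first index $m$. Put
$$Z_k=x_{1k}\otimes\dots\otimes x_{dk},\qquad X=\sum_{k=1}^r Z_k .$$
For $d=2$ this is $X=WH$.

Let $L_\alpha(s)=(s^\alpha-1)/\alpha$ for $\alpha\ne0$, and $L_0=\log$. The objective is
$$f(x)=\sum_a\big[L_\beta(X_a)-V_aL_{\beta-1}(X_a)\big]+\lambda\sum_i x_i ,$$
where the second term in brackets is omitted if $V_a=0$. Up to a constant, the first sum is the β-divergence. The values $\beta=2,1,0$ give the Euclidean, KL and Itakura–Saito losses.

For $x>0$ we have $\partial_if=P_i-Q_i$, where
$$P_i=\lambda+\sum_aX_a^{\beta-1}\,\partial_iX_a,\qquad Q_i=\sum_aV_aX_a^{\beta-2}\,\partial_iX_a .$$
Set $p=\max(\beta,1)$ and $q=\min(\beta-1,1)$, so that $p-q\ge1$. One *step* updates all coordinates of one block by
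$$x_i^+=\rho_ix_i,\qquad \rho_i=(Q_i/P_i)^{1/(p-q)}. \tag{1}$$
The blocks are visited cyclically, and $x^n$ is the iterate after $n$ steps. For $d=2$, $\lambda=0$ and $\beta\in\{1,2\}$, these are exactly the two algorithms of [15]. The exponent for general $\beta$ is the standard one; see Févotte and Idier [8].

**Standing assumptions.** We assume that $x^0>0$, that $V$ has no zero slice (for matrices, no zero row or column), and that $V>0$ if $\beta<1$. All iterates are then well defined and positive.

A point $x\ge0$ with $f(x)<\infty$ is a *KKT point* if
$$\partial_if(x)\ge0\quad\text{and}\quad x_i\,\partial_if(x)=0\qquad\text{for all } i,$$
with one-sided derivatives on the boundary.

If $\lambda=0$, multiplying the factors of a term $Z_k$ by positive numbers with product one leaves $f$ unchanged and commutes with (1). We fix this ambiguity by the *balanced* representative
$$\bar x_{mk}=\|Z_k\|_1^{1/d}\,\frac{x_{mk}}{\|x_{mk}\|_1},$$
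where $\|\cdot\|_1$ is the sum of the entries. Balancing does not change any current or future rank-one term.

### 1.3 Main result

**Theorem 1.** *Under the standing assumptions, the following hold.*

**(a)** *Each rank-one term $Z_k^n$ converges to a limit $Z_k^*$. With $f^*=\lim f(x^n)$, there is $\eta>0$ such that*
$$\|Z_k^n-Z_k^*\|=O(n^{-\eta}),\qquad f(x^n)-f^*=O(n^{-1-\eta}).$$
*If $\beta\le2$, then also $\sum_n\|Z_k^{n+1}-Z_k^n\|<\infty$.*

**(b)** *If $\lambda=0$, the balanced iterates $\bar x^n$ converge to a KKT point.*

**(c)** *The unnormalized factors of every term with $Z_k^*\ne0$ converge. The whole unnormalized sequence $x^n$ converges to a KKT point if $\beta=1$, or if $\lambda>0$, or if no $Z_k^*$ is zero.*

For the Euclidean matrix rule, no term can vanish once $\|V-WH\|_F^2<\sum_{l\ge r}\sigma_l(V)^2$, by the Eckart–Young theorem.

One case is not determined by the theorem. If $\lambda=0$, $\beta\neq1$ and a term tends to zero, I do not prove that its *unnormalized* factors converge separately. Parts (a) and (b) hold in that case too. The exponent $\eta$ may depend on the instance and the starting point, and the limit need not be a local minimum.

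Theorem 2 in Section 5 gives the corresponding result for Baum–Welch.

### 1.4 Outline

Voronin and Daubechies [22] analyze a reweighted least squares method whose ideal weights $1/|u_i|$ are singular at zero. They replace these by $(u_i^2+\varepsilon_n^2)^{-1/2}$ and tie $\varepsilon_n$ to the size of the latest step. This matching lets them verify optimality at vanishing coordinates.

The Euclidean Lee–Seung step is also a reweighted least squares step: it minimizes $\langle\nabla f,\Delta\rangle+\frac12\sum_i(P_i/x_i)\Delta_i^2$ over one block. We borrow the form of their smoothed weights to state our criticality condition, with $u_i=\sqrt{x_i}$.

**Definition.** A positive point $y$ is *$\varepsilon$-critical* for a function $F$ if
$$|y_i\,\partial_iF(y)|\le\varepsilon\sqrt{y_i+\varepsilon^2}\qquad\text{for all } i .$$

Section 2 proves a Łojasiewicz inequality for this notion that holds uniformly up to the boundary, even if $\nabla F$ is unbounded. Section 3 shows that each iterate, suitably scaled, is $O(\varepsilon_n)$-critical, where $\varepsilon_n^2$ is the decrease of $f$ over the next sweep. Together these turn square-summable steps into summable ones.

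The arguments of Section 2 follow the pattern of Kurdyka [14], Absil, Mahony and Andrews [1], and Attouch and Bolte [2]. Chen, Fan and So [5] combine reparametrization with Łojasiewicz inequalities for Bregman proximal methods. The growth argument in Step 4 of Section 4 is a familiar one; compare [6].

## 2. A smoothed Łojasiewicz inequality

*Definable* means definable in the real field with restricted analytic functions and all real power functions. This structure is o-minimal and polynomially bounded [19]. Polynomials, real powers, and the logarithm on a compact subinterval of $(0,\infty)$ are definable. We use three standard facts [7, 20].

- **(D1)** First-order constructions, including infima and derivatives, preserve definability.
- **(D2)** A definable family of nonempty sets has a definable selection.
- **(D3)** A definable function $g:(0,s_0)\to\mathbb R$ is $C^1$ for small $s$. Either it vanishes for all small $s$, or $g(s)\sim cs^\kappa$ as $s\downarrow0$ for some $c\ne0$ and $\kappa\in\mathbb R$.

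For the Euclidean loss everything is semialgebraic, and (D3) follows from Puiseux expansion.

**Lemma 1.** *Let $\Omega\subset(0,\infty)^K$ be bounded, open and definable. Let $F:\Omega\to\mathbb R$ be $C^1$ and definable, and let $F^*\in\mathbb R$. There are $\theta\in(\frac12,1)$ and $\tau>0$ such that, for every $\varepsilon\ge0$, every $\varepsilon$-critical $y\in\Omega$ with $0<F(y)-F^*<\tau$ satisfies*
$$\varepsilon\ge(F(y)-F^*)^\theta .$$

*Proof.* For $s>0$ let
$$\mu(s)=\inf\Big(\{1\}\cup\{\varepsilon\ge0:\text{ some $\varepsilon$-critical $y\in\Omega$ has }F(y)=F^*+s\}\Big).$$
This function is definable. If $\mu(s)\sim cs^\kappa$ with $c>0$ and $\kappa<1$, then any $\theta\in(\max(\kappa,\frac12),1)$ works.

Otherwise (D3) gives $M>0$ with $\mu(s)<Ms<1$ for small $s$. Being $\varepsilon$-critical is preserved when $\varepsilon$ increases. So by (D2) and (D3) there is a definable $C^1$ curve $y(s)$, for small $s>0$, such that $y(s)$ is $Ms$-critical and $F(y(s))=F^*+s$.

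Put $u_i(s)=\sqrt{y_i(s)}$. We need two properties of these functions.

First, $su_i'(s)\to0$. Indeed, either $u_i'$ vanishes for small $s$, or $u_i'\sim cs^{b-1}$, and then boundedness of $u_i$ forces $b>0$.

Second, $su_i'/u_i$ is bounded near $0$. By (D3) it has a limit in $[-\infty,\infty]$. By l'Hôpital's rule that limit equals $\lim\log u_i(s)/\log s$, which is finite by (D3).

Now differentiate $F(y(s))=F^*+s$:
$$1=\sum_i y_i\,\partial_iF(y)\,\frac{2u_i'}{u_i}\le\sum_iMs\,(u_i+Ms)\frac{2|u_i'|}{u_i}=2M\sum_i\Big(s|u_i'|+Ms\,\frac{s|u_i'|}{u_i}\Big).$$
The right side tends to $0$, a contradiction. ∎

**Lemma 2.** *Let $\Omega$ and $F$ be as in Lemma 1. Let $y^t\in\Omega$ be a sequence such that $F(y^t)$ is nonincreasing with finite limit $F^*$, and put $\varepsilon_t=(F(y^t)-F(y^{t+1}))^{1/2}$. Suppose that each $y^t$ is $C\varepsilon_t$-critical, for a fixed $C>0$. Then for some $\eta>0$,*
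$$F(y^t)-F^*=O(t^{-1-2\eta}),\qquad\sum_{l\ge t}\varepsilon_l=O(t^{-\eta}).$$

*Proof.* Put $\Delta_t=F(y^t)-F^*$. We may assume $\Delta_t>0$ for all $t$. By Lemma 1, $C\varepsilon_t\ge\Delta_t^\theta$ for large $t$. Concavity of $s^{1-\theta}$ and convexity of $s^{1-2\theta}$ then give
$$\Delta_t^{1-\theta}-\Delta_{t+1}^{1-\theta}\ge(1-\theta)\Delta_t^{-\theta}\varepsilon_t^2\ge\frac{1-\theta}{C}\,\varepsilon_t,$$
$$\Delta_{t+1}^{1-2\theta}-\Delta_t^{1-2\theta}\ge(2\theta-1)\Delta_t^{-2\theta}\varepsilon_t^2\ge\frac{2\theta-1}{C^2}.$$
Summing yields $\sum_{l\ge t}\varepsilon_l=O(\Delta_t^{1-\theta})$ and $\Delta_t=O(t^{-1/(2\theta-1)})$. Take $\eta=(1-\theta)/(2\theta-1)$. ∎

## 3. The iterates are critical at the scale of their own progress

We write $A\lesssim B$ if $A\le CB$ with a constant independent of the iteration number.

Define
$$A_{ka}=Z_{ka}X_a^{\beta-1},\qquad B_{ka}=V_aZ_{ka}X_a^{\beta-2}.$$
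For $i=(m,k,j)$, define
$$D_i=x_iP_i=\lambda x_i+\sum_{a:\,a_m=j}A_{ka},\qquad N_i=x_iQ_i=\sum_{a:\,a_m=j}B_{ka}. \tag{2}$$
Thus $x_i\partial_if=D_i-N_i$ and $N_i=\rho_i^{p-q}D_i$.

### 3.1 The decrease in one step

Consider a step $x\to x^+$ on block $m$. For an entry $a$ and a function $\varphi$, define the weighted average
$$E_a\varphi(\rho)=\sum_k\frac{Z_{ka}}{X_a}\,\varphi(\rho_{(m,k,a_m)}),\qquad\text{and put}\qquad\bar\rho_a=E_a\rho=\frac{X_a^+}{X_a}.$$
With sums over the coordinates $i$ of block $m$, (2) gives
$$\begin{aligned}\sum_iD_i\varphi(\rho_i)&=\lambda\sum_ix_i\varphi(\rho_i)+\sum_aX_a^\beta E_a\varphi(\rho),\\ \sum_iN_i\varphi(\rho_i)&=\sum_aV_aX_a^{\beta-1}E_a\varphi(\rho).\end{aligned}\tag{3}$$

Since $L_\alpha(ys)-L_\alpha(y)=y^\alpha L_\alpha(s)$,
$$f(x)-f(x^+)=\sum_a\big[V_aX_a^{\beta-1}L_{\beta-1}(\bar\rho_a)-X_a^\beta L_\beta(\bar\rho_a)\big]-\lambda\sum_ix_iL_1(\rho_i).$$
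The function $L_\alpha(s)$ is nondecreasing in $\alpha$. It is convex in $s$ for $\alpha\ge1$ and concave in $s$ for $\alpha\le1$. Hence
$$L_1\le L_p,\qquad L_\beta(\bar\rho_a)\le E_aL_p(\rho),\qquad G_a:=L_{\beta-1}(\bar\rho_a)-E_aL_q(\rho)\ge0 .$$
Using (3), we obtain
$$f(x)-f(x^+)\ge\sum_iD_i\,e(\rho_i)+\sum_aV_aX_a^{\beta-1}G_a,\qquad e(s):=s^{p-q}L_q(s)-L_p(s). \tag{4}$$
This is the usual majorization, except that we keep the gaps $G_a$.

We have $e(1)=0$ and $e'(s)=(p-q)s^{p-q-1}L_q(s)$. So $e(s)>0$ for $s\ne1$, and $e''(1)=p-q>0$. Also $e(0+)=1/p$. As $s\to\infty$,
$$e(s)\sim\begin{cases}(1/q-1/p)\,s^p,&q>0,\\ s^p\log s,&q=0,\\ s^{p-q}/|q|,&q<0.\end{cases}$$
In all three cases $e(s)\gtrsim s^p+s^{p-q}$ for large $s$.

Put $\psi_\alpha(s)=(\sqrt s-1)^2(1+s)^{\alpha-1}$. Comparing at $0$, $1$ and $\infty$, and using continuity elsewhere, gives
$$e(s)\gtrsim(s^{(p-q)/2}-1)^2+\psi_p(s)+s^{p-q}\psi_q(s)\qquad(s>0).$$
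In particular $f$ does not increase. Let $\delta=(f(x)-f(x^+))^{1/2}$. By (3), (4) and $\psi_p\ge\psi_1$, the following hold for every $i$ in block $m$ and every $a$:
$$\big|\sqrt{N_i}-\sqrt{D_i}\big|\lesssim\delta, \tag{5}$$
$$\lambda\Big(\sqrt{x_i^+}-\sqrt{x_i}\Big)^2\lesssim\delta^2, \tag{6}$$
$$X_a^\beta\,E_a\psi_p(\rho)\lesssim\delta^2, \tag{7}$$
$$V_aX_a^{\beta-1}\big(E_a\psi_q(\rho)+G_a\big)\lesssim\delta^2. \tag{8}$$

Each function $s\mapsto L_\beta(s)-V_aL_{\beta-1}(s)$ is bounded below and tends to $\infty$ as $s\to\infty$. If $\beta\le1$ and $V_a>0$, it also tends to $\infty$ as $s\to0$. Descent therefore gives constants $c,C>0$ such that, along the iteration,
$$X_a\le C;\qquad X_a\ge c\ \text{ if }\beta\le1\text{ and }V_a>0;\qquad x_i\le C\ \text{ if }\lambda>0. \tag{9}$$

### 3.2 The weights move no faster than the step

Estimate (5) controls only the block being updated. The next lemma lets us transfer it across a sweep. It assumes no bound on the multipliers $\rho_i$.

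**Lemma 3.** *In every step, for all $k$ and $a$,*
$$\Big|\sqrt{A_{ka}^+}-\sqrt{A_{ka}}\Big|+\Big|\sqrt{B_{ka}^+}-\sqrt{B_{ka}}\Big|\lesssim\delta .$$

*Proof.* Fix $a$ and drop it from the notation, writing $\rho_k=\rho_{(m,k,a_m)}$. Let
$$u=(\sqrt{Z_k})_{k\le r},\qquad J=E\psi_1(\rho),\qquad \Phi_\alpha(u)=|u|^{\alpha-1}u,$$
where $|\cdot|$ is the Euclidean norm. Then
$$|u|^2=X,\qquad|u^+|^2=\bar\rho X,\qquad|u^+-u|^2=XJ,$$
$$(\sqrt{A_k})_k=\Phi_\beta(u),\qquad(\sqrt{B_k})_k=\sqrt V\,\Phi_{\beta-1}(u).$$

Suppose first that $\beta<1$. By (9), $u$ and $u^+$ lie in a fixed compact set avoiding the origin, on which both maps are Lipschitz. By (7) with $p=1$, we have $|u^+-u|\lesssim\delta$, and the claim follows.

Now let $\beta\ge1$, so that $p=\beta$. If a map $\Phi$ is smooth off the origin and positively homogeneous of degree $\alpha\ge0$, then for nonzero $u,v$,
$$|\Phi(u)-\Phi(v)|\lesssim\max(|u|,|v|)^{\alpha-1}|u-v|. \tag{10}$$
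To see this, scale so that the maximum is $1$. If $|u-v|\le\frac12$, use the mean value inequality on the shell $\frac12\le|\cdot|\le1$. Otherwise use that $\Phi$ is bounded on the punctured unit ball.

It follows that
$$|\Phi_\alpha(u^+)-\Phi_\alpha(u)|^2\lesssim X^\alpha T_\alpha,\qquad T_\alpha:=(1+\bar\rho)^{\alpha-1}J .$$
By (7) and (8), it suffices to prove
$$T_\beta\lesssim E\psi_\beta(\rho)\qquad\text{and}\qquad T_{\beta-1}\lesssim E\psi_q(\rho)+G .$$

For the first, note that $1+\bar\rho\le3+2J$ and $\psi_1(s)\le1+s$. By Jensen's inequality,
$$T_\beta\lesssim J+J^\beta\le E\big[\psi_1(\rho)+\psi_1(\rho)^\beta\big]\le2E\psi_\beta(\rho).$$

For the second, put $\alpha=\beta-1$. There are three cases.

*Case $\alpha=1$.* Here $q=1$ and $T_1=J=E\psi_q(\rho)$.

*Case $\alpha>1$.* Here $q=1$ and $G=L_\alpha(\bar\rho)-(\bar\rho-1)$. If $\bar\rho\le2$, then $T_\alpha\lesssim J$. If $\bar\rho>2$, then $T_\alpha\le(1+\bar\rho)^\alpha\lesssim G$.

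*Case $0\le\alpha<1$.* Here $q=\alpha$. The function $b(s)=s-1-L_\alpha(s)$ is nonnegative, and $b(s)\gtrsim s$ for $s\ge2$. Since $E(\rho/\bar\rho)=1$, we have $G=\bar\rho^{\,\alpha}E\,b(\rho/\bar\rho)$. If $\rho_k\ge2(1+\bar\rho)$, then
$$(1+\bar\rho)^{\alpha-1}\psi_1(\rho_k)\le\bar\rho^{\,\alpha-1}\rho_k\lesssim\bar\rho^{\,\alpha}\,b(\rho_k/\bar\rho).$$
Otherwise $1+\rho_k\le3(1+\bar\rho)$, and so
$$(1+\bar\rho)^{\alpha-1}\psi_1(\rho_k)\le3\psi_\alpha(\rho_k).$$
Averaging over $k$ completes the proof. ∎

### 3.3 Summability

Put $\delta_n=(f(x^n)-f(x^{n+1}))^{1/2}$.

**Proposition 4.** *For some $\eta>0$, we have $\sum_{l\ge n}\delta_l=O(n^{-\eta})$ and $f(x^n)-f^*=O(n^{-1-2\eta})$.*

*Proof.* Let $y^t=x^{dt}$ if $\lambda>0$, and $y^t=\bar x^{dt}$ if $\lambda=0$. By (9), the sequence $y^t$ is bounded. By (2), the quantities $f$, $D_i$ and $N_i$ take the same values at $y^t$ and at $x^{dt}$. Put
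$$\varepsilon_t^2=f(y^t)-f(y^{t+1})=\sum_{n=dt}^{dt+d-1}\delta_n^2 .$$

Fix $i$, and let $n\in[dt,dt+d)$ be the step that updates its block. Then $x_i^n=x_i^{dt}$. By (2), $\sqrt{D_i}$ is the Euclidean norm of a vector with entries $\sqrt{\lambda x_i}$ and $\sqrt{A_{ka}}$. Similarly, $\sqrt{N_i}$ is the norm of a vector with entries $\sqrt{B_{ka}}$. By Lemma 3, both norms change by $O(\varepsilon_t)$ between $x^{dt}$ and $x^n$. Combining this with (5) at $x^n$ gives
$$\big|\sqrt{N_i}-\sqrt{D_i}\big|\lesssim\varepsilon_t\quad\text{at } y^t,\text{ for every } i .$$

The numbers $P_i(y^t)$ are bounded, by (9) and the boundedness of $y^t$. Hence $D_i\lesssim y_i^t$, and
$$|y_i^t\,\partial_if(y^t)|=|D_i-N_i|\lesssim\varepsilon_t\big(\sqrt{D_i}+\varepsilon_t\big)\lesssim\varepsilon_t\sqrt{y_i^t+\varepsilon_t^2}.$$
So $y^t$ is $C\varepsilon_t$-critical for some fixed $C\ge1$.

Choose $C'>\sup_{t,i}y_i^t$. Let $\Omega$ consist of the points $y$ with $0<y_i<C'$ for all $i$, and with $X_a(y)>c/2$ whenever $\beta\le1$ and $V_a>0$. It contains every $y^t$. On $\Omega$, any logarithm occurring in $f$ has its argument in a compact subinterval of $(0,\infty)$. So $f|_\Omega$ is definable, and Lemma 2 applies.

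Finally, $\delta_n\le\varepsilon_{\lfloor n/d\rfloor}$ and $f(x^n)\le f(y^{\lfloor n/d\rfloor})$. ∎

## 4. Proof of Theorem 1

**Step 1: the terms converge.** Fix $a$ and let $u=(\sqrt{Z_{ka}})_k$.

If $\beta<1$, we saw that $|u^{n+1}-u^n|\lesssim\delta_n$. Since $u^n$ is bounded, (a) follows from Proposition 4.

If $\beta\ge1$, let $v=\Phi_\beta(u)$. By Lemma 3, $|v^{n+1}-v^n|\lesssim\delta_n$. So $v^n$ has finite length and converges at rate $O(n^{-\eta})$. Now
$$Z_{ka}=|v|^{2/\beta-2}v_k^2$$
is homogeneous of degree $2/\beta$ in $v$. By (10), on bounded sets it is Lipschitz if $\beta\le2$, and Hölder with exponent $2/\beta$ if $\beta>2$. This proves (a), after decreasing $\eta$ if necessary.

In particular, for $\beta\le2$,
$$|X_a^{n+1}-X_a^n|\lesssim\delta_n. \tag{11}$$

**Step 2: the factors of surviving terms converge.** Suppose $Z_{ka}^*>0$ for some $a$. Then $Z_{ka}^n$ and $X_a^n$ are bounded away from zero. By (7),
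$$\big|\sqrt{\rho_{(m,k,a_m)}}-1\big|\lesssim\delta_n$$
whenever step $n$ updates block $m$. Since $\sum\delta_n<\infty$ and the multipliers are positive, $x^n_{(m,k,a_m)}$ converges to a finite positive limit for every $m$.

For any $j$, let $a'$ be $a$ with $a_m$ replaced by $j$. Then
$$x_{(m,k,j)}=x_{(m,k,a_m)}\,Z_{ka'}/Z_{ka}$$
also converges. So all factors of term $k$ converge.

If $\lambda>0$, then (6) shows that every coordinate converges, whether or not its term survives.

**Step 3: vanishing terms in the KL case.** Let $\beta=1$, $\lambda=0$ and $Z_k^*=0$. We show that every factor of term $k$ tends to zero.

Put
$$R_a=V_a/X_a,\qquad M_n=\|Z_k^n\|_1,\qquad\nu_n=\log(M_{n+1}/M_n).$$
By (9) and (11), $R^n$ is bounded and $R^{n+1}\ge e^{-C\delta_n}R^n$ entrywise.

Suppose step $n$ updates block $m$, and sum over the coordinates $i=(m,k,j)$ with $m$ and $k$ fixed. Since $\rho_i=N_i/D_i$,
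$$M_n=\sum_iD_i,\qquad M_{n+1}=\sum_iN_i=\langle R^n,Z_k^n\rangle,\qquad\langle R^n,Z_k^{n+1}\rangle=\sum_i\frac{N_i^2}{D_i}.$$
By Cauchy–Schwarz, the last sum is at least $M_{n+1}^2/M_n$. Therefore
$$M_{n+2}=\langle R^{n+1},Z_k^{n+1}\rangle\ge e^{-C\delta_n}M_{n+1}^2/M_n,$$
that is, $\nu_{n+1}\ge\nu_n-C\delta_n$.

Also $\nu_n\le\log\max_aR_a^n$. So $\nu_n+C\sum_{l<n}\delta_l$ is nondecreasing and bounded above. It follows that
$$\sum_n|\nu_{n+1}-\nu_n|<\infty .$$

Since $M_n=\prod_m\|x_{mk}^n\|_1$, step $n$ adds $\nu_n$ to the logarithm of the norm of the factor it updates. During sweep $t$, the quantity $\log(\|x_{mk}\|_1/\|x_{m'k}\|_1)$ thus changes by
$$\nu_{dt+m-1}-\nu_{dt+m'-1}.$$
These changes are absolutely summable in $t$. Hence, at the times $n=dt$, the norms of the $d$ factors stay within constant multiples of one another. Their product tends to zero, so each tends to zero. At any other time, each factor equals its value at an adjacent multiple of $d$. This proves the claim.

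**Step 4: the KKT conditions.** Define $x^*$ as follows. If all factors of term $k$ converge, take their limits. Otherwise set all its factors to zero. By Steps 2 and 3, the second case requires $\lambda=0$, $\beta\ne1$ and $Z_k^*=0$. Thus $Z_k(x^*)=Z_k^*$ for all $k$, and $f(x^*)=f^*<\infty$. Write $X^*=X(x^*)$.

Fix $i=(m,k,j)$. If term $k$ is of the second kind, changing $x_i^*$ alone does not change $f$, because $d\ge2$ and $\lambda=0$. So $\partial_if(x^*)=0$.

Suppose that the factors of term $k$ converge. Then $U_a^n:=\partial_iX_a(x^n)$ converges to $U_a^*:=\partial_iX_a(x^*)$. By (9),
$$P_i(x^n)\to P^*:=\lambda+\sum_a(X_a^*)^{\beta-1}U_a^*<\infty .$$
Set
$$Q^*=\sum_{a:\,V_aU_a^*>0}V_a(X_a^*)^{\beta-2}U_a^*\in[0,\infty].$$
Here $0^0=1$, and negative powers of $0$ are $\infty$. Then
$$\partial_if(x^*)=P^*-Q^*\qquad\text{and}\qquad\liminf_nQ_i(x^n)\ge Q^* .$$

If $Q^*>P^*$, there is $c'>0$ such that $\rho_i\ge1+c'$ at every sufficiently late update of $x_i$. Since $x_i^n>0$, this forces $x_i^n\to\infty$, contradicting convergence. Hence $\partial_if(x^*)\ge0$.

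Now suppose $x_i^*>0$. Then $\rho_i\to1$ along the steps that update $x_i$, so $Q_i\to P^*$ along those steps. We check that also $Q_i\to Q^*$. Termwise convergence is clear except when $V_a>0$ and $X_a^*=0$. By (9), that case requires $\beta>1$. There $U_a^n\le X_a^n/x_i^n$, so $U_a^*=0$ and
$$V_a(X_a^n)^{\beta-2}U_a^n\le V_a(X_a^n)^{\beta-1}/x_i^n\to0 .$$
Thus $Q^*=P^*$, and $x^*$ is a KKT point.

In each of the three cases listed in (c), Steps 2 and 3 give $x^n\to x^*$. This proves (c).

**Step 5: the balanced iterates.** Let $\lambda=0$. If $Z_k^*=0$, the balanced factors of term $k$ tend to zero. If $Z_k^*\ne0$, then by Step 2 they converge to positive multiples of the vectors $x_{mk}^*$.

So $\bar x^n$ converges, and its limit has the same rank-one terms as $x^*$. At this limit, the partial derivatives belonging to a vanished term are zero. Those belonging to a surviving term are positive multiples of the corresponding derivatives at $x^*$. The limit is therefore a KKT point, which proves (b). ∎

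## 5. The Baum–Welch algorithm

Let $x=(x_{gj})$ range over a finite product of simplices, so that each *row* $x_g$ is a probability vector. Let
$$\Pi(x)=\sum_\omega c_\omega x^\omega$$
be a polynomial with positive coefficients in which every variable occurs. Define the posterior weights and expected counts by
$$w_\omega=\frac{c_\omega x^\omega}{\Pi(x)},\qquad N_{gj}=\sum_\omega w_\omega\,\omega_{gj}=x_{gj}\,\partial_{gj}\log\Pi,\qquad N_g=\sum_jN_{gj}.$$

The Baum–Eagon iteration [4] is $x_{gj}^+=N_{gj}/N_g$. It includes Baum–Welch for hidden Markov models with a finite alphabet, and EM for latent class models.

Baum and Eagon proved that $\Pi$ does not decrease. Wu's general EM theory [23] assumes that the iterates and their limit points are interior, and needs further hypotheses for convergence to a single point. Losert and Akin [18] proved convergence for a quadratic form on one simplex.

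**Theorem 2.** *Start the iteration at any positive point. Then $\sum_n\|w^{n+1}-w^n\|<\infty$, so the posterior and all expected counts converge.*

*Call row $g$ active if $N_g^*:=\lim N_g^n>0$. The active rows converge. Their limit is a KKT point for maximizing $\widetilde\Pi$, the polynomial obtained from $\Pi$ by deleting the monomials that involve inactive rows. In particular, if all rows are active, then $x^n$ converges to a KKT point of $\Pi$, possibly on the boundary.*

*Proof.* Expanding the definitions gives the standard identity
$$\varepsilon^2:=\log\frac{\Pi(x^+)}{\Pi(x)}=\mathrm{KL}(w\|w^+)+\sum_gN_g\,\mathrm{KL}(x_g^+\|x_g).$$
For probability vectors, $\mathrm{KL}(a\|b)\ge\sum_l(\sqrt{a_l}-\sqrt{b_l})^2$. With $D_{gj}=N_gx_{gj}$, this gives
$$\big|\sqrt{w^+}-\sqrt w\big|\le\varepsilon,\qquad\big|\sqrt{N_{gj}}-\sqrt{D_{gj}}\big|\le\varepsilon. \tag{12}$$

Let $\hat y$ denote $y$ with each row normalized to sum one. Consider
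$$F(y)=-\log\Pi(\hat y)\quad\text{on}\quad\Omega=\{y:\ 0<y_{gj}<2,\ \ \Pi(\hat y)>\Pi(x^0)/2\}.$$
This function is $C^1$, definable and bounded below. At a normalized point, $x_{gj}\,\partial_{gj}F=D_{gj}-N_{gj}$. Since $D_{gj}\le(\deg\Pi)\,x_{gj}$, (12) shows that $x^n$ is $C\varepsilon_n$-critical.

Lemma 2 now gives $\sum\varepsilon_n<\infty$. By (12), $w^n$ has finite length. Hence the counts converge, and each active row converges to $x_{gj}^*=N_{gj}^*/N_g^*$.

A monomial involving an inactive row $g$ has $w_\omega^n\le N_g^n\to0$. Therefore $\Pi(x^n)\to\widetilde\Pi(x^*)>0$. For active $g$, put $\Gamma_{gj}=\partial_{gj}\log\widetilde\Pi(x^*)$. Passing to the limit in the definition of $N_{gj}$ gives
$$x_{gj}^*\Gamma_{gj}=N_{gj}^*=x_{gj}^*N_g^* .$$
Since the coefficients are positive,
$$\frac{x_{gj}^{n+1}}{x_{gj}^n}=\frac{\partial_{gj}\Pi(x^n)}{N_g^n\,\Pi(x^n)}\ge\frac{\partial_{gj}\widetilde\Pi(x^n)}{N_g^n\,\Pi(x^n)}\longrightarrow\frac{\Gamma_{gj}}{N_g^*}.$$
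The sequence $x_{gj}^n$ is positive and bounded, so this limit is at most $1$. Thus $\Gamma_{gj}\le N_g^*$, with equality whenever $x_{gj}^*>0$. These are the KKT conditions, with multipliers $N_g^*$. ∎
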